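\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\bZ{\mathbb{Z}}
\def\bF{\mathbb{F}}
\def\bK{\mathbb{K}}
\def\cD{\mathcal{D}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\ord{\operatorname{ord}_p}

\begin{document}
\title{The distance problem over finite $p$-adic rings:\\ sparse sets and the critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pham and Xue showed that a subset of $(\bZ/p^r\bZ)^n$ of density $Cp^{-(n-1)/2}$ determines $\gg p^r$ values of a diagonal form. They conjectured that $Cp^{-n/2}$ is enough when $n$ is even. We improve their theorem in two ways, both uniform in $p$ and $r$. First, for every nonsingular form of any degree, density is needed only in a bounded number of initial digits. The other digits may have any dimension $s>\lceil n/2\rceil$, so the admissible size drops from $p^{rn-O(1)}$ to $p^{rs+O(1)}$. Second, for quadratic forms in even dimensions, a set of the conjectured density determines $\gg p^r/(\log p)^2$ distances. Some logarithmic loss is unavoidable here. For quadratic forms and even $n\ge4$ we also prove that the problem is equivalent to the planar problem over $\bF_p$.
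\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$, integers $r\ge1$ and $n\ge2$, and a polynomial $F\in\bZ[x_1,\dots,x_n]$. The basic example is $x_1^2+\dots+x_n^2$. For $E_1,E_2\subset(\bZ/p^r\bZ)^n$ put
\[
\Delta_{n,r}(E_1,E_2)=\{F(x-y):x\in E_1,\ y\in E_2\},\qquad
\delta_{E_1,E_2}=\frac{\sqrt{|E_1||E_2|}}{p^{rn}}.
\]
When $E_1=E_2=E$ we write $\Delta_{n,r}(E)$ and $\delta_E$. Our subject is the following form of the Erd\H{o}s--Falconer problem.

\begin{question}
How small can $E$ be if $|\Delta_{n,r}(E)|\gg p^r$ is to be guaranteed, with a constant independent of $p$ and $r$?
\end{question}

Consider first $r=1$ and $F$ quadratic. Iosevich and Rudnev \cite{IR} obtained the sufficient size $Cp^{(n+1)/2}$, which is optimal for odd $n$ \cite{HIKR}. In the plane the exponent was lowered to $4/3$ in \cite{CEHIK} and to $5/4$ in \cite{MPPRS}. Pham, Shen and Xue \cite{PSX} reduced all even dimensions to the plane. Pham, Shen, Tran and Xue \cite{PSTX} then reached the conjectured exponent: for even $n$, more than $p^{n/2}$ points determine $\gg p/(\log p)^2$ distances. Another version of their preprint announces the full prime field conjecture.

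The case $r>1$ was first treated by Covert, Iosevich and Pakianathan \cite{CIP}. Lichtin \cite{L} found the threshold $\delta_E\gg p^{-(n-1)/2}$, which does not depend on $r$. Pham and Xue \cite[Theorem 1.4 and Corollary 1.5]{PX} extended it to a class of polynomials that includes all diagonal forms. For sums of squares they lowered it to $p^{-3/4}$ when $n=2$ and to $p^{-56/37+\varepsilon}$ when $n=4$. Their passage from $\bF_p$ to $\bZ/p^r\bZ$ requires a bound for isosceles triangles, which the theorem of \cite{PSTX} does not supply. All these results concern sets of size $p^{rn-O(1)}$.

This paper has two aims. The first is to treat much smaller sets, for forms of every degree. The second is to reach the density $p^{-n/2}$ for all $r$.

\subsection{Results for polynomials of arbitrary degree}

For a form $F$, a single residue class modulo $p$ has $p^{rn-n}$ points and no unit distance. A theorem about smaller sets must therefore exclude concentration.

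\begin{definition}\label{def:spread}
Let $0<\delta\le1$, $0<s\le n$ and $N_0\ge1$. A nonempty set $E\subset(\bZ/p^r\bZ)^n$ is \emph{$(\delta,s,N_0)$-spread} if every residue class $B$ modulo $p^j$ satisfies
\begin{itemize}
\item[(a)] $|E\cap B|\le\delta^{-1}p^{-nj}|E|$ when $j=\min\{r,N_0\}$;
\item[(b)] $|E\cap B|\le\delta^{-1}p^{-sj}|E|$ when $0\le j\le r$.
\end{itemize}
\end{definition}

Every set with $\delta_E\ge\delta$ is $(\delta,s,N_0)$-spread, whatever $s$ and $N_0$ are. For large $r$ there are also spread sets with at most $p^{rs+n}$ points (Example \ref{ex:box}). A form is \emph{nonsingular} if its gradient has no nonzero complex zero. This covers every diagonal form $\sum a_ix_i^k$ with all $a_i\ne0$.

\begin{theorem}\label{thm:sparse}
Let $F$ be a nonsingular form of degree $k\ge2$ and let $\lceil n/2\rceil<s\le n$. There are $C=C(F)$ and $N_0=N_0(F,s)$ with the following property. For all $p$ and $r$, every $(\delta,s,N_0)$-spread set $E\subset(\bZ/p^r\bZ)^n$ with $\delta\ge Cp^{-(n-1)/2}$ satisfies
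\[
|\Delta_{n,r}(E)|\ge p^r/2.
\]
\end{theorem}

For quadratic forms in even dimensions, the bound $n/2$ on $s$ is optimal. The theorem rests on an inequality which says that the late digits of the distance are equidistributed. For a measure $\mu$ on $\bZ_p^n$ and a measure $\nu$ on $\bZ_p$, write
\[
I_s(\mu)=\sum_{j\ge0}p^{js}\sum_{B\in\bZ_p^n/p^j\bZ_p^n}\mu(B)^2,\qquad
\nu_N(t)=p^N\nu(t+p^N\bZ_p).
\]

\begin{theorem}\label{thm:lift}
Let $s>\lceil n/2\rceil$ and let $g\ge0$ be an integer. There are $\eta>0$ and $N_1$, depending only on $n,s,g$, such that the following holds. Let $F$ be a form of degree $k\ge2$ over $\bZ_p$, where $p\nmid2k$. Let $\mu$ be a Borel probability measure on $\bZ_p^n$. Restrict $\mu\times\mu$ to the pairs with
\[
F(x-y)\in\bZ_p^\times,\qquad \ord\det\nabla^2F(x-y)\le g,
\]
and let $\nu$ be the image of this measure under $(x,y)\mapsto F(x-y)$. Then
\[
\|\nu_N-\nu_{N-1}\|_{L^1(\bZ_p)}\le p^{-\eta N}I_s(\mu)\qquad(N\ge N_1).
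\]
\end{theorem}

Here $\lceil n/2\rceil$ is optimal for every $n$ and $k$ (Example \ref{ex:lift}). The elementary part of our argument also applies to unequal exponents. In that case \cite[Theorem 1.6]{PX} requires the density $p^{r(1/2-1/k_*)-(n-1)/2}$, where $k_*=\min k_i$. We remove the dependence on $r$.

\begin{theorem}\label{thm:mixed}
Let $F=\sum_{i=1}^na_ix_i^{k_i}$, with all $k_i\ge2$ and $a_i\neq0$. There is $C=C(F)$ such that, for all $p$ and $r$, the condition $\delta_{E_1,E_2}\ge Cp^{-(n-1)/2}$ implies $|\Delta_{n,r}(E_1,E_2)|\ge p^r/2$.
\end{theorem}

\subsection{Results on the conjecture in even dimensions}

Conjecture 1.7 of \cite{PX} proposes the threshold $p^{-n/2}$ for diagonal forms in even dimensions. We prove its quadratic one-set case up to a logarithmic factor.

\begin{theorem}\label{thm:even}
Let $n$ be even and let $F$ be a nondegenerate quadratic form. There is $C=C(F)$ such that, for all $p$ and $r$,
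\[
\delta_E\ge Cp^{-n/2}\quad\Longrightarrow\quad|\Delta_{n,r}(E)|\gg\frac{p^r}{(\log p)^2}.
\]
\end{theorem}

At this density a loss of $(\log p)^{1/2}$ does occur (Example \ref{ex:log}). From dimension four on, the loss comes entirely from $\bF_p^2$, as the next theorem shows. It assumes only a bound on the number of distances, and no energy estimate.

\begin{theorem}\label{thm:transfer}
Let $n\ge4$ be even and let $F$ be a nondegenerate quadratic form. There is $C=C(F)$ such that the following holds for all $p\ge C$, $r\ge1$ and $1\le K\le\sqrt p$. Let $Q$ be the binary form over $\bF_p$ that is Witt equivalent to $F$. Suppose that every subset of $\bF_p^2$ with at least $Kp$ points determines at least $J$ nonzero values of $Q(x-y)$. Then
\[
\delta_E\ge CKp^{-n/2}\quad\Longrightarrow\quad|\Delta_{n,r}(E)|\ge\tfrac12Jp^{r-1}.
\]
\end{theorem}

The converse holds up to constants (Example \ref{ex:log}). In particular, the planar prime field conjecture, that $p^{1+\varepsilon}$ points determine $\gg_\varepsilon p$ distances, gives the threshold $p^{-n/2+\varepsilon}$ with no logarithm, for all $r$ and all even $n\ge4$.

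\begin{theorem}\label{thm:both}
Let $n/2<s\le n$ and let $N_0=N_0(F,s)$ be large enough. Theorems \ref{thm:even} and \ref{thm:transfer} remain true for $(\delta,s,N_0)$-spread sets, with $\delta$ in place of $\delta_E$.
\end{theorem}

\subsection{Methods and remaining questions}

The proof of Theorem \ref{thm:lift} has the architecture of OpenAI's proof of Falconer's conjecture in $\mathbb R^d$ \cite{OAI}; see also the accounts \cite{BIY,ILLLR}, and \cite{norms} for curved real norms. Directional tests, the alternation between a pair count and a spherical energy, the graph estimate behind Lemma \ref{lem:split}, and a potential formed from two depths all appear in \cite{OAI}. Earlier sources are Keleti and Shmerkin \cite{KS} for regular pieces and profiles, \cite{GIOW} for the removal of heavy tubes, and \cite{GSW} for the induction on scales. Lemma \ref{lem:tubes} is a $p$-adic version of Orponen's radial projection theorem \cite{O}, combined with the auxiliary projection of \cite{DIOWZ}. None of these results is used as an input. We give a complete argument that works for forms of any degree and is uniform in $p$.

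Theorem \ref{thm:even} uses the incidence theorem of \cite{PSTX}. Theorem \ref{thm:transfer} adapts the isotropic slicing of \cite{PSX}.

We do not settle all of the conjecture in \cite{PX}. For $k\ge3$ we keep the density $p^{-(n-1)/2}$ in the initial digits, and Theorem \ref{thm:even} concerns one set. Unlike \cite[Theorem 1.4]{PX}, our theorems count distances and do not produce a prescribed one. We also do not know whether Theorem \ref{thm:sparse} holds with $N_0=1$.

\section{Notation and lemmas}

From now on $p$ is odd and $U=\bZ_p^\times$. Haar measure on $\bZ_p^d$ has mass one, and $e_{p^b}(t)=e^{2\pi it/p^b}$. A \emph{ball of level $j$} is a coset of $p^j\bZ_p^n$, and $\cD_j$ is the set of these balls. We fix a point $x_B$ in each ball $B$. A vector is \emph{primitive} if it is nonzero modulo $p$. Congruences modulo $p^j$ with $j\le0$ are void.

For a measure $\nu$ on $\bZ_p$, the functions $\nu_N$ form a martingale, and for $L\ge1$
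\begin{equation}\label{eq:parseval}
\|\nu_L\|_2^2-\|\nu_{L-1}\|_2^2=\|\nu_L-\nu_{L-1}\|_2^2
=p^L\int_U\Big|\int e_{p^L}(\lambda t)\,d\nu(t)\Big|^2d\lambda.
\end{equation}

We use Deligne's bound \cite[Th\'eor\`eme 8.4]{D}. If $G\in\bF_p[x_1,\dots,x_n]$ has degree $k$ prime to $p$ and a nonsingular leading form, then $|\sum_xe_p(G(x))|\le(k-1)^np^{n/2}$. Part (ii) of the next lemma uses the computation of \cite[Lemma 2.5]{PX}.

\begin{lemma}\label{lem:dense}
Let $F$ be as in Theorem \ref{thm:sparse} or Theorem \ref{thm:mixed}, and let $p$ be large in terms of $F$. Let $N\ge1$, and let $\mu_1,\mu_2$ be probability measures with $\mu_i(B)\le\delta_i^{-1}p^{-nN}$ for all $B\in\cD_N$. Put $\delta=\sqrt{\delta_1\delta_2}$, and let $\nu$ be the law of $F(x-y)$ under $\mu_1\times\mu_2$. Then
\begin{itemize}
\item[(i)] $\|\nu_1-1\|_2\ll_Fp^{-(n-1)/2}/\delta$, and $\nu(p\bZ_p)\le p^{-1}+O_F(p^{-n/2}/\delta)$;
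\item[(ii)] $|\nu_N(t)-\nu_1(t)|\ll_Fp^{1-n}/\delta$ for every $t\in U$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K$ be a function on $\bZ_p^n$ that is constant on balls of level $N$. Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:mult}
\Big|\iint K(x-y)\,d\mu_1(x)\,d\mu_2(y)\Big|\le\delta^{-1}\max|\widehat K|.
\end{equation}
Take $K=e_p(\lambda F)$ with $p\nmid\lambda$. Deligne's bound, applied in each variable separately in the diagonal case, gives $|\widehat K|\ll_Fp^{-n/2}$. Summing over $\lambda$ proves (i).

For (ii), let $K_j(z)$ be $p^j$ if $F(z)\equiv t\pmod{p^j}$, and $0$ otherwise. The gradient of $F$ is primitive on the support of $K_1$. By Hensel's lemma, averaging $K_N$ over balls of level $j\ge1$ gives $K_j$. Consider the Fourier coefficient of $K_N-K_1$ at the character $e_{p^j}(\xi\cdot z)$, with $\xi$ primitive. It vanishes for $j\le1$, and for $2\le j\le N$ it equals $\int K_j(z)e_{p^j}(-\xi\cdot z)\,dz$.

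On a ball of level $1$, the function $K_j$ is invariant under translation by $p^{j-1}y$ whenever $y\cdot\nabla F(z)\equiv0\pmod p$. So the ball contributes only if $F(z)\equiv t$ and $\nabla F(z)$ is proportional to $\xi$ modulo $p$. Its contribution is then at most $p^{1-n}$.

There are $O_F(1)$ such balls. Indeed, over $\overline{\bF}_p$ the map $\nabla F$ is finite and vanishes only at $0$. Each component of $\{(z,\lambda):\nabla F(z)=\lambda\xi\}$ is therefore a curve that maps onto the $\lambda$-line. It contains the origin, where $F=0\ne t$. So $F-t$ vanishes identically on no component, and B\'ezout's theorem applies. Now \eqref{eq:mult} proves (ii).
\end{proof}

\begin{lemma}[{\cite[Theorem 1.4]{PSTX}}]\label{lem:rich}
Let $\bK$ be a field of characteristic $p>2$. Consider $L<p^2/6$ distinct lines in $\bK^3$, with at most $S$ in any plane. For $j\ge3$, the number of points that lie on at least $j$ of the lines is $\ll(L^{3/2}+LS)j^{-2}+Lj^{-1}$.
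\end{lemma}

We need a weighted version of the planar distance theorem of \cite{PSTX}. The reflected Elekes--Sharir lines and the dyadic selection of fibres in the proof follow that paper.

\begin{lemma}\label{lem:plane}
Let $Q$ be a nondegenerate binary quadratic form over $\bF_p$, and let $\mu$ be a probability measure on $\bF_p^2$ with $\mu(x)\le1/p$ for all $x$. For every $D\subset\bF_p^\times$,
\[
(\mu\times\mu)\{(x,y):Q(x-y)\in D\}\ll(|D|/p)^{1/2}\log p.
\]
\end{lemma}

\begin{proof}
Put $\bK=\bF_{p^2}$ and factor $Q=uv$ into linear forms. If $Q$ is split, take $u,v$ over $\bF_p$ and put $G=\bF_p^\times$. Otherwise take $v(x)=u(x)^p$ and put $G=\{\lambda:\lambda^{p+1}=1\}$. For $x,x'\in\bF_p^2$, the lines
\[
\ell_{x,x'}=\{(\lambda,\ v(x')-\lambda u(x),\ v(x)-\lambda u(x')):\lambda\in\bK\}
\]
are distinct. If $Q(x-y)=Q(x'-y')\ne0$, then $\ell_{x,x'}$ and $\ell_{y,y'}$ meet at the point with $\lambda=v(x'-y')/u(x-y)\in G$.

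For $X\subset\bF_p^2$, let $\mathcal E(X)$ count the quadruples in $X$ with $Q(x-y)=Q(x'-y')\neq0$. Take a partition $X=\bigcup X_i$. For $z\in G\times\bK^2$, let $r_i(z)$ count the lines $\ell_{x,x'}$ through $z$ with $x,x'\in X_i$. At most $\|r_i\|_2\|r_j\|_2$ quadruples have $x,x'\in X_i$ and $y,y'\in X_j$. By the triangle inequality in $\ell^2(\bF_p^\times)$,
\begin{equation}\label{eq:partition}
\mathcal E(X)^{1/4}\le\sum_i\|r_i\|_2^{1/2}.
\end{equation}

Suppose first that $|X|\le p/3$. Let $X_i$ be the union of the fibres of $u$ in $X$ whose size lies in $[2^i,2^{i+1})$. The fibres of $v$ in $X_i$ then have size at most $2^{-i}|X_i|$. The plane $a_0+a_1z_1+a_2z_2+a_3z_3=0$ contains $\ell_{x,x'}$ exactly when
\[
a_0+a_2v(x')+a_3v(x)=0,\qquad a_1=a_2u(x)+a_3u(x').
\]
If $a_2a_3\ne0$, then $x$ determines $x'$. If exactly one of $a_2,a_3$ vanishes, one point lies in a fixed fibre of $u$ and the other in a fixed fibre of $v$. If both vanish, there is no solution. So every plane contains at most $2|X_i|$ of the lines arising from $X_i$.

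We also have $r_i\le|X_i|$ and $\sum_zr_i(z)\le(p+1)|X_i|^2$. Use the latter bound where $r_i\le2$, and Lemma \ref{lem:rich} elsewhere. This gives
\[
\|r_i\|_2^2\ll p|X_i|^2+|X_i|^3\log p.
\]
There are $O(\log p)$ indices $i$, so H\"older's inequality gives $\sum_i\|r_i\|_2^{1/2}\ll p^{3/4}(\log p)^{1/2}$.

A general $X$ can first be cut into $O(1+|X|/p)$ sets of size at most $p/3$. Then \eqref{eq:partition} yields $\mathcal E(X)\ll(1+|X|/p)^4p^3(\log p)^2$. Now include each $x$ in $X$ independently with probability $p\mu(x)$. If $\nu$ is the law of $Q(x-y)$, then
\[
p^4\sum_{t\ne0}\nu(t)^2\le\mathbb E\,\mathcal E(X)\ll p^3(\log p)^2.
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Energy estimates associated to a cone}\label{sec:cone}

In Sections \ref{sec:cone} and \ref{sec:rec} the dimension $n=2m$ is even and $g\ge0$ is fixed. Let
\begin{equation}\label{eq:phi}
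\phi(u)=1+\sum_{i=1}^{n-1}q_iu_i^2+(\text{terms of degree at least }3),\qquad\ord q_i\le g,
\end{equation}
be a power series with coefficients in $\bZ_p$. Put
\[
V=p^{2g+1}\bZ_p^{n-1},\qquad\Gamma=\{t(1,u):t\in U,\ u\in V\},\qquad\rho(t(1,u))=t\phi(u).
\]
We call $u$ the \emph{direction} of $p^at(1,u)$. The gradient of $\rho$ at $t(1,v)$ is
\[
\gamma(v)=\big(\phi(v)-v\cdot\nabla\phi(v),\ \nabla\phi(v)\big).
\]
All Taylor coefficients of $\phi$, $\gamma$ and $\rho$ are integral. So an increment divisible by $p^l$ acts linearly modulo $p^{2l}$.

Write $z=(z_1,z')\in\bZ_p\times\bZ_p^{n-1}$. Then
\begin{equation}\label{eq:phase}
z\cdot\gamma(v)=z_1\phi(v)+(z'-z_1v)\cdot\nabla\phi(v),\qquad
\nabla_v\big(z\cdot\gamma(v)\big)=\nabla^2\phi(v)(z'-z_1v).
\end{equation}
On $V$ we have $\nabla^2\phi\equiv\operatorname{diag}(2q_i)\pmod{p^{2g+1}}$, and therefore
\begin{equation}\label{eq:crit}
\nabla_v\big(z\cdot\gamma(v)\big)\equiv0\pmod{p^j}\quad\Longrightarrow\quad z'\equiv z_1v\pmod{p^{j-g}}.
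\end{equation}
The first coordinate of $\gamma$ is a unit. Dividing the other coordinates by it gives an integral power series with linear part $(2q_iv_i)_i$. Hence, for $v,\tilde v\in V$ and $\lambda\in U$,
\begin{equation}\label{eq:gauss}
\gamma(v)\equiv\lambda\gamma(\tilde v)\pmod{p^j}\quad\Longrightarrow\quad v\equiv\tilde v\pmod{p^{j-g}}.
\end{equation}

\subsection{Three energies and an identity}

Let $\sigma$ be a nonzero measure on $\bZ_p^n$ of mass at most one. A \emph{mask} is a Borel function $w:\bZ_p^n\times V\to\{0,1\}$. It has \emph{resolution $h$} if it depends on its second argument only modulo $p^h$.

On the pairs with $x-y\in p^a\Gamma$, consider the measure $w(x,u)w(y,u)\,d\sigma(x)\,d\sigma(y)$, where $u$ is the direction of $x-y$. Let $\nu^a$ be its image under $\rho(p^{-a}(x-y))$. For $0\le a<b$ define
\[
A(a,b)=p^{na}\|\nu^a_{b-a}\|_2^2,\qquad H(a,b)=p^{na}\|\nu^a_{b-a}-\nu^a_{b-a-1}\|_2^2.
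\]
Thus $H\le A$, and $A(a,b)=H(a,b)+A(a,b-1)$ when $b-a\ge2$. On the Fourier side put
\begin{gather*}
G_B(\lambda,v)=\int_Bw(x,v)\,e_{p^b}\big(\lambda x\cdot\gamma(v)\big)\,d\sigma(x),\\
W_{a,b}(\lambda)=p^{mb}\int_V\sum_{B\in\cD_a}|G_B(\lambda,v)|^2\,dv,\qquad
M(a,b)=C_\phi^{-2}\int_UW_{a,b}(\lambda)^2\,d\lamb\!a,
\end{gather*}
where $C_\phi^2=\prod_ip^{\ord q_i}$. These quantities have two monotonicity properties.
\begin{itemize}
\item[(M1)] Enlarging the mask does not decrease $A(a,b)$.
\item[(M2)] Deleting a factor of the mask that is constant in $x$ on each ball of level $a$ does not decrease $M(a,b)$.
\end{itemize}

\begin{lemma}\label{lem:identity}
Let $L=b-a\ge10(g+1)$, and suppose that $w$ has resolution $\lfloor L/2\rfloor-g$. Then
\[
M(a,b)=H(a,b)+M(a+1,b).
\]
\end{lemma}

\begin{proof}
Put $h=\lfloor L/2\rfloor-g$, so that $h\ge2g+1$. After expanding the squares, $W_{a,b}-W_{a+1,b}$ is $p^{mb}$ times the integral of
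\[
\int_Vw(x,v)w(y,v)\,e_{p^L}\big(\lambda z\cdot\gamma(v)\big)\,dv
\]
over the pairs with $x-y=p^az$ and $z$ primitive. On a coset of $p^{\lceil L/2\rceil}\bZ_p^{n-1}$ the masks are constant and the phase is affine. The integral over such a coset vanishes unless $\nabla_v(z\cdot\gamma(v))\equiv0\pmod{p^{\lfloor L/2\rfloor}}$. By \eqref{eq:crit}, we may restrict to $z'\equiv z_1v\pmod{p^h}$.

Since $z$ is primitive, this forces $z=t(1,u)\in\Gamma$ and $v=u+\omega$ with $\omega\in p^h\bZ_p^{n-1}$. By \eqref{eq:phi} and \eqref{eq:phase},
\[
z\cdot\gamma(u+\omega)\equiv t\phi(u)-t\sum_iq_i\omega_i^2\pmod{p^{2h+2g+1}},
\]
because each omitted monomial in $(u,\omega)$ has degree at least three and is at least quadratic in $\omega$. As $2h+2g+1\ge L$, the inner integral equals $w(x,u)w(y,u)\,e_{p^L}(\lambda\rho(z))\,\mathfrak g(\lambda t)$, where
\[
\mathfrak g(\tau)=\int_{p^h\bZ_p^{n-1}}e_{p^L}\Big(-\tau\sum_iq_i\omega_i^2\Big)\,d\omega .
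\]
This is a product of quadratic Gauss sums, and $L-2h\ge\ord q_i$. So for $\tau\in U$ it depends only on $\tau$ modulo $p$, and $|\mathfrak g(\tau)|=C_\phi p^{-L(n-1)/2}$. Since $\rho(z)\equiv t\pmod p$, we obtain
\[
W_{a,b}(\lambda)=W_{a+1,b}(\lambda)+p^{mb}\sum_{t_0=1}^{p-1}\mathfrak g(\lambda t_0)\int_{t_0+p\bZ_p}e_{p^L}(\lambda t)\,d\nu^a(t).
\]
Replacing $\lambda$ by $\lambda+p^{L-1}$ fixes $W_{a+1,b}$ and multiplies the term $t_0$ by $e_p(t_0)$. The $p$ terms are therefore orthogonal in $L^2(U)$, with or without the factors $\mathfrak g$. The identity now follows from \eqref{eq:parseval}, because $p^{nb}p^{-L(n-1)}p^{-L}=p^{na}$.
\end{proof}

\subsection{Tests and changes of scale}

Fix an integer $N$ and a number $\Lambda\ge1$. The \emph{profile} $f$ of $\sigma$ is defined by
\[
\max_{B\in\cD_j}\sigma(B)=p^{-mj-f(j)}\qquad(0\le j\le N).
\]
It satisfies $|f(j+1)-f(j)|\le m$. Intervals such as $[a,c]$ will be intervals of integers. A ball is \emph{occupied} if it has positive $\sigma$-measure.

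A \emph{test} is a pair $(c,h)$ with $1\le h\le\min\{c,N-c\}$. We call $c$ its centre and $h$ its radius. For an occupied $B\in\cD_c$ and $v\in V$, let $\cN_{c,h}(B,v)$ count the occupied $B'\in\cD_c$ for which $z=x_B-x_{B'}$ satisfies
\[
z\equiv0\pmod{p^{c-h}},\qquad z'\equiv z_1v\pmod{p^{c-g}}.
\]
Also put
\[
\cR_{c,h}(B,v)=\frac{p^h}{\sigma(B)^2}\,(\sigma\times\sigma)\big\{(x,x')\in B^2:(x-x')\cdot\gamma(v)\equiv0\!\!\pmod{p^{c+h-g}}\big\}.
\]
Both depend on $v$ only modulo $p^{h-g}$. A pair $(x,v)$ \emph{passes} the test if the ball $B\in\cD_c$ containing $x$ is occupied and
\[
\cN_{c,h}(B,v)\le\Lambda p^{f(c)-\min_{[c-h,c]}f},\qquad
\cR_{c,h}(B,v)\le\Lambda p^{f(c)-\min_{[c,c+h]}f}.
\]
For a set $\cT$ of tests, we write $A(a,b;\cT)$, $H(a,b;\cT)$ and $M(a,b;\cT)$ when the mask is the indicator of passing all tests in $\cT$.

\begin{lemma}\label{lem:split}
Let $a<c\le(a+b)/2$ and $b-c\ge2g+1$. Suppose that $(c,c-a)\in\cT$ and that all radii in $\cT$ are at most $b-c$. Then
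\[
M(a,b;\cT)\le p^{ng}\Lambda\,p^{f(c)-\min_{[a,c]}f}\,M(c,b;\cT).
\]
\end{lemma}

\begin{proof}
Up to the factor $C_\phi^{-2}p^{nb}$, the left side is the sum of the integrals
\[
\int_U\int_V\int_VG_{B_1}(\lambda,v)\overline{G_{B_2}(\lambda,v)}\,G_{B_3}(\lambda,\tilde v)\overline{G_{B_4}(\lambda,\tilde v)}\,dv\,d\tilde v\,d\lambda.
\]
The sum is over occupied $B_i\in\cD_c$ such that $z=x_{B_1}-x_{B_2}$ and $\tilde z=x_{B_3}-x_{B_4}$ are divisible by $p^a$.

Put $d=b-c$ and translate $(\lambda,v,\tilde v)$ by $p^d(\tau,\omega,\tilde\omega)$. The mask is unchanged. The vector $\lambda\gamma(v)$ changes by $p^d\xi$, where $\xi\equiv\tau\gamma(v)+\lambda(\omega\cdot\nabla)\gamma(v)\pmod{p^d}$. So $G_B(\lambda,v)$ is multiplied by $e_{p^c}(x_B\cdot\xi)$. Since $a+d\ge c$, the integrand is multiplied by
\[
e_{p^c}\Big(\tau\big(z\cdot\gamma(v)+\tilde z\cdot\gamma(\tilde v)\big)+\lambda\omega\cdot\nabla_v\big(z\cdot\gamma(v)\big)+\lambda\tilde\omega\cdot\nabla_{\tilde v}\big(\tilde z\cdot\gamma(\tilde v)\big)\Big).
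\]
Average over $\tau,\omega,\tilde\omega$, and use \eqref{eq:crit} and \eqref{eq:phase}. The only points that contribute satisfy
\begin{equation}\label{eq:graph}
z'\equiv z_1v,\qquad\tilde z'\equiv\tilde z_1\tilde v,\qquad z_1\phi(v)+\tilde z_1\phi(\tilde v)\equiv0\pmod{p^{c-g}}.
\end{equation}
At these points, bound the integrand in absolute value by $\frac12(|G_{B_1}G_{B_3}|^2+|G_{B_2}G_{B_4}|^2)$. By symmetry it suffices to treat the first term.

Fix $\lambda,v,\tilde v,B_1,B_3$ with $G_{B_1}(\lambda,v)\ne0$. The test $(c,c-a)$ allows at most $\Lambda p^{f(c)-\min_{[a,c]}f}$ choices of $B_2$. Then \eqref{eq:graph} determines $\tilde z$ modulo $p^{c-g}$, which leaves at most $p^{ng}$ choices of $B_4$. Summing over $B_1$ and $B_3$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:coarsen}
Let $(a+b)/2\le c<b$ and $c-a\ge2g+1$. Let $\cT'$ be a set of tests with centres at most $c$ and radii at most $c-a$. If $\cT\supset\cT'\cup\{(c,b-c)\}$, then
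\[
A(a,b;\cT)\le\Lambda\,p^{f(c)-\min_{[c,b]}f}\,A(a,c;\cT').
\]
\end{lemma}

\begin{proof}
By (M1) we may take $\cT=\cT'\cup\{(c,b-c)\}$. Put $\Theta=\Lambda p^{f(c)-\min_{[c,b]}f}$. Let $B,B'\in\cD_c$. Whether $x-y\in p^a\Gamma$ is the same for all $(x,y)\in B\times B'$. When this holds, the direction $u$ and the value $\rho(p^{-a}(x-y))$ are constant modulo $p^{c-a}$. So the weight $w(x,u)w(y,u)$ is constant on $B\times B'$. Hence $\nu^a=\sum\nu^{B,B'}$, summed over the pairs of weight one. Each $\nu^{B,B'}$ has mass $\sigma(B)\sigma(B')$ and is carried by one class modulo $p^{c-a}$.

For $x,x'\in B$ and $y\in B'$, the inequality $2(c-a)\ge b-a$ gives
\[
\rho\big(p^{-a}(x-y)\big)-\rho\big(p^{-a}(x'-y)\big)\equiv p^{-a}(x-x')\cdot\gamma(u)\pmod{p^{b-a}}.
\]
By Minkowski's inequality in $y$ and the test $(c,b-c)$,
\[
\|\nu^{B,B'}_{b-a}\|_2\le\big(p^{c-a}\cR_{c,b-c}(B,u)\big)^{1/2}\sigma(B)\sigma(B')\le(p^{c-a}\Theta)^{1/2}\sigma(B)\sigma(B').
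\]
Add these bounds within each class modulo $p^{c-a}$, then square and sum over the classes. This gives $A(a,b;\cT)\le\Theta A(a,c;\cT)$, and (M1) completes the proof.
\end{proof}

\section{The recursion over scales}\label{sec:rec}

\begin{proposition}\label{prop:rec}
Let $0<\theta<1/10$, let $N$ be large in terms of $n,g,\theta$, and put $\Lambda=p^{\theta^3N}$. For every $\sigma$ and every $0\le c_0<N$ there is a set $\cT$ of tests such that
\[
M(c_0,N;\cT)\le p^{-2\min_{[c_0,N]}f+O_n(\theta N)}.
\]
\end{proposition}

\begin{proof}
Put $T=\lceil\theta^2N\rceil$, $L_0=\lceil\theta N\rceil$ and $\kappa=4mT/L_0$. For large $N$ we have $L_0\ge\max\{4T,10(g+1)\}$ and $\kappa=O_n(\theta)$.

Cut $[0,N]$ into closed blocks at the multiples of $T$. Let $\cP$ consist of the endpoints of the blocks and one minimizer of $f$ in each block. We call its elements \emph{pivots}. Then $|\cP|\le3\theta^{-2}$, and consecutive pivots differ by at most $T$. Moreover, the minimum of $f$ on an interval whose endpoints are pivots is attained at a pivot.

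A test $(c,h)$ is \emph{admissible} if $c\in\cP$ and $f(c')\ge f(c)$ for every pivot $c'$ with $|c'-c|<h$. Let $\cS[a,b]$ be the set of admissible tests with $a\le c-h$ and $c+h\le b$. Define
\begin{gather*}
A^*(a,b)=A(a,b;\cS[a,b]),\qquad H^*(a,b)=H(a,b;\cS[a,b]),\\
M^*(a,b)=\max\{M(a,b;\cT):\cS[a,b]\subset\cT\subset\cS[0,b]\}.
\end{gather*}
Let $a^-$ be the last pivot that is at most $a$, and $b^+$ the first pivot that is at least $b$. Put
\[
\alpha(a,b)=\min\{f(c):c\in\cP,\ a^-\le c<b\},\qquad
\beta(a,b)=\min\{f(c):c\in\cP,\ a<c\le b^+\}.
\]
Neither decreases when $[a,b]$ shrinks. Finally put
\[
\Lambda_1=N^2p^{ng}\Lambda,\qquad Z(a,b)=\Lambda_1^{|\cP\cap(a,b)|}\,p^{\kappa(b-a)+2nL_0}.
\]
We prove by induction on $b-a$ that, with $\alpha=\alpha(a,b)$ and $\beta=\beta(a,b)$,
\begin{align}
H^*(a,b)&\le Z(a,b)\,p^{-\alpha-\beta},\label{eq:H}\\
A^*(a,b)&\le(b-a)\,Z(a,b)\,p^{-\alpha-\beta},\label{eq:A}\\
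M^*(a,b)&\le(b-a)^2Z(a,b)\,p^{-\alpha-\min\{\alpha,\beta\}}.\label{eq:M}
\end{align}
The proposition follows from \eqref{eq:M}. Indeed, $Z\le p^{O_n(\theta N)}$, and both $\alpha(c_0,N)$ and $\beta(c_0,N)$ are at least $\min_{[c_0,N]}f-mT$.

\emph{Short intervals.} Let $b-a\le L_0$. Since $\sum_{B\in\cD_a}\sigma(B)^2\le p^{-ma-f(a)}$, all three energies are at most $p^{n(b-a)-2f(a)}$. Also $\alpha,\beta\le f(a)+mT$. The three bounds follow. From now on $b-a>L_0$.

\emph{Proof of \eqref{eq:H}.} Choose a pivot $c\in(a,b)$ that minimizes $f$ among the pivots in $(a,b)$. Then $(c,\min\{c-a,b-c\})\in\cS[a,b]$, and
\[
\min_{[a,c]}f\ge\alpha,\qquad\min_{[c,b]}f\ge\beta,\qquad\alpha(c,b)=\beta(a,c)=f(c)\ge\beta.
\]
All radii in $\cS[a,b]$ are at most $(b-a)/2$. If $c\le(a+b)/2$, then Lemmas \ref{lem:identity} and \ref{lem:split} and the induction hypothesis give
\[
H^*(a,b)\le M(a,b;\cS[a,b])\le p^{ng}\Lambda p^{f(c)-\alpha}M^*(c,b)\le\Lambda_1Z(c,b)\,p^{f(c)-\alpha}p^{-f(c)-\beta}.
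\]
If $c>(a+b)/2$, then Lemma \ref{lem:coarsen} with $\cT'=\cS[a,c]$ gives
\[
H^*(a,b)\le A^*(a,b)\le\Lambda p^{f(c)-\beta}A^*(a,c)\le\Lambda_1Z(a,c)\,p^{f(c)-\beta}p^{-\alpha-f(c)}.
\]
In each case $c$ is not an interior pivot of the new interval, so the factor $\Lambda_1$ is absorbed in $Z(a,b)$.

\emph{Proof of \eqref{eq:A}.} By (M1), $A^*(a,b)\le H^*(a,b)+A^*(a,b-1)$. Apply \eqref{eq:H} and the induction hypothesis.

\emph{Proof of \eqref{eq:M}.} Let $\cS[a,b]\subset\cT\subset\cS[0,b]$. By (M2) we may delete all tests with centre at most $a$. None of these belongs to $\cS[a,b]$. If every remaining radius is at most $(b-a)/2$, then Lemma \ref{lem:identity} and (M1) give
\[
M(a,b;\cT)\le A^*(a,b)+M^*(a+1,b).
\]
This suffices, by \eqref{eq:A} and the induction hypothesis.

Otherwise, choose $(c,h)\in\cT$ with $h$ maximal. Since $2h>b-a$ and $c+h\le b$, we have $0<c-a<h\le b-c$. Thus $(c,c-a)\in\cS[a,b]$, and Lemma \ref{lem:split} applies. We claim that
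\begin{equation}\label{eq:forced}
f(c)-\min_{[a,c]}f\le\kappa(c-a).
\end{equation}
If $a^->c-h$, admissibility shows that the left side is zero. If $a^-\le c-h$, then $c-a\ge h-T\ge L_0/4$. Every pivot in $[a,c]$ has value at least $f(c)$, and every point of $[a,c]$ is within $T$ of such a pivot. So the left side is at most $mT\le\kappa(c-a)$. This proves \eqref{eq:forced}, and hence
\[
M(a,b;\cT)\le p^{ng}\Lambda p^{\kappa(c-a)}M^*(c,b).
\]
Since $\Lambda_1p^{\kappa(c-a)}Z(c,b)\le Z(a,b)$, the induction hypothesis gives \eqref{eq:M}.
\end{proof}

\section{Proof of Theorem \ref{thm:lift}}

In this section the terms $o(N)$ are uniform in $p$, $\phi$ and $\mu$. Since $p\ge3$, every factor $(pN)^{O(1)}$ is $p^{o(N)}$.

\subsection{Reduction to one cone}

Consider the vectors $z$ with $F(z)\in U$ and $\ord\det\nabla^2F(z)\le g$. They form a disjoint union of at most $p^{n(2g+1)}$ cones $U\cdot(z_0+p^{2g+1}\bZ_p^n)$. It suffices to treat each cone separately.

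Euler's identities give $z_0\cdot\nabla F(z_0)=kF(z_0)\in U$ and $\nabla^2F(z_0)z_0=(k-1)\nabla F(z_0)$. So $\bZ_p^n=\bZ_pz_0\oplus\ker\nabla F(z_0)$, and the sum is orthogonal for the Hessian. As $p$ is odd, the Hessian can be diagonalized on the second summand over $\bZ_p$. Passing to the resulting basis preserves balls and $I_s(\mu)$, and turns the cone into $\Gamma$. The series
\[
\phi(u)=\big(F(1,u)/F(z_0)\big)^{1/k}
\]
has integral coefficients because $p\nmid k$. It has the form \eqref{eq:phi}, and $F=F(z_0)\rho^k$ on $\Gamma$.

For $j\ge1$, the map $t\mapsto F(z_0)t^k$ sends each class modulo $p^j$ in $U$ bijectively onto such a class, and preserves measure on it. So pushing forward by this map does not increase $\|\nu_N-\nu_{N-1}\|_1$. We may therefore let $\nu$ be the image under $\rho(x-y)$ of $\mu\times\mu$ restricted to $x-y\in\Gamma$.

If $n$ is odd, add a term $u_n^2$ to $\phi$ and place $\mu$ on the hyperplane $x_{n+1}=0$. This changes neither $\nu$ nor $I_s(\mu)$. So we assume $n=2m$. Since $I_s$ increases with $s$, we may also assume $s=m+\epsilon$ with $0<\epsilon\le1$.

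Fix $\theta>0$ small in terms of $n$ and $\epsilon$. Put
\[
\zeta=\theta^3/10,\qquad\Lambda_0=p^{\zeta N},\qquad\Lambda=\Lambda_0^{10},\qquad I=I_s(\mu)\ge1.
\]

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:regular}
There are $p^{o(N)}$ disjoint unions of balls of level $N$ that cover $\bZ_p^n$ up to $\mu$-measure $p^{o(N)}I/\Lambda_0$, with the following property. If $\sigma$ is the restriction of $\mu$ to one of them and $f$ is its profile, then $f(0)\le\zeta N$ and
\[
f(j)\ge\epsilon j-\zeta N,\qquad\sigma(B)\ge\Lambda_0^{-2}p^{-mj-f(j)}
\]
for all $j\le N$ and all occupied $B\in\cD_j$.
\end{lemma}

\begin{proof}
Discard the balls of level $j\le N$ with mass above $\Lambda_0p^{-sj}$, and the balls of level $N$ with mass below $p^{-(n+1)N}$. This removes mass at most $I/\Lambda_0+p^{-N}$. Classify the remaining points $x$ by the sequence
\[
\big\lfloor-\log_{\Lambda_0}\mu(x+p^j\bZ_p^n)\big\rfloor\qquad(0\le j\le N).
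\]
It is nondecreasing with values in $[0,(n+1)/\zeta]$, so there are $p^{o(N)}$ classes.

In each class $X$, repeatedly delete $X\cap B$ whenever a ball $B$ of level at most $N$ satisfies $0<\mu(X\cap B)<\mu(B)/\Lambda_0$. No ball is used twice, so each class loses mass at most $(N+1)/\Lambda_0$. Drop the classes that become null. In any other class, two occupied balls $B,B'$ of the same level satisfy
\[
\sigma(B)\ge\Lambda_0^{-1}\mu(B)\ge\Lambda_0^{-2}\mu(B')\ge\Lambda_0^{-2}\sigma(B').
\]
Together with $\sigma(B)\le\Lambda_0p^{-sj}$, this gives all the assertions.
\end{proof}

Call a pair with $x-y\in\Gamma$ \emph{heavy} if, for some $j\le N$,
\begin{equation}\label{eq:heavy}
\mu\big(x+\bZ_p(x-y)+p^j\bZ_p^n\big)>\Lambda_0p^{-mj}.
\end{equation}
This condition is symmetric in $x$ and $y$.

\begin{lemma}\label{lem:tubes}
The heavy pairs have $(\mu\times\mu)$-measure at most $p^{o(N)}\Lambda_0^{-\epsilon/m}I$.
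\end{lemma}

\begin{proof}
Put $i=\lfloor\zeta N/m\rfloor-1$, so that $2p^{mi}\le\Lambda_0$. Condition \eqref{eq:heavy} cannot hold for $j\le i$, so fix $j>i$. Let $P$ be a Haar-random $m\times n$ matrix over $\bZ_p$. For $t\in\bZ_p^m$ put
\[
\psi_l(t)=p^{ml}\mu\{y:Py\equiv t\!\!\pmod{p^l}\}.
\]
If $x-y$ is primitive, then $Px\equiv Py\pmod{p^j}$ with probability $p^{-mj}$. When this happens, \eqref{eq:heavy} implies $\psi_j(Px)>\Lambda_0$. Since $\psi_i\le\Lambda_0/2$, the pairs satisfying \eqref{eq:heavy} for this $j$ have measure at most
\[
\mathbb E\int_{\psi_j>\Lambda_0}\psi_j^2\le4\,\mathbb E\|\psi_j-\psi_i\|_2^2=4\big(\mathbb E\|\psi_j\|_2^2-\mathbb E\|\psi_i\|_2^2\big).
\]
Now $\mathbb E\|\psi_l\|_2^2=\iint p^{m\min\{l,\ord(x-y)\}}\,d\mu\,d\mu$. So the last expression is at most
\[
4\sum_{l>i}p^{ml}\sum_{B\in\cD_l}\mu(B)^2\le4p^{-\epsilon i}I.
\]
Summing over $j$ proves the lemma.
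\end{proof}

\begin{lemma}\label{lem:fail}
Let $\sigma$ be one of the measures in Lemma \ref{lem:regular}, and let $x$ lie in its support. Consider the points $y$ for which $x-y\in\Gamma$, the pair $(x,y)$ is not heavy, and $(x,u)$ fails some test for $\sigma$, where $u$ is the direction of $x-y$. These points have $\mu$-measure at most $p^{o(N)}\Lambda_0^{-7}$.
\end{lemma}

\begin{proof}
Restrict $\mu$ to the points $y$ such that $x-y\in\Gamma$ and $(x,y)$ is not heavy. Let $\vartheta$ be the image of this measure under $y\mapsto u$. If two directions agree modulo $p^j$, they define the same tube in \eqref{eq:heavy}. Therefore
\begin{equation}\label{eq:cap}
\vartheta(v+p^j\bZ_p^{n-1})\le\Lambda_0p^{-mj}\qquad(0\le j\le N).
\end{equation}
Fix a test $(c,h)$, and let $B\in\cD_c$ contain $x$.

Consider the occupied $B'\in\cD_c$ for which $z=x_B-x_{B'}$ has order $j\in[c-h,c]$, taking $j=c$ when $B'=B$. There are at most $\Lambda_0^2p^{m(c-j)+f(c)-f(j)}$ of them. If $j<c-g$, the condition $z'\equiv z_1v\pmod{p^{c-g}}$ confines $v$ to at most one class modulo $p^{c-g-j}$. For every $j$, the condition therefore holds on a set of $\vartheta$-measure at most $\Lambda_0p^{-m(c-g-j)}$. Summing over $j$,
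\[
\int\cN_{c,h}(B,v)\,d\vartheta(v)\le(N+1)p^{mg}\Lambda_0^3\,p^{f(c)-\min_{[c-h,c]}f}.
\]

Next put $h'=\max\{h-g,0\}$. By orthogonality,
\[
\cR_{c,h}(B,v)=\frac{p^{h-h'}}{\sigma(B)^2}\sum_{i=0}^{h'}\ \sum_{\lambda\in(\bZ/p^i\bZ)^\times}\Big|\int_Be_{p^{c+i}}\big(\lambda x'\cdot\gamma(v)\big)\,d\sigma(x')\Big|^2,
\]
where $i=0$ contributes the single term $\sigma(B)^2$. Each summand depends only on $\xi=\lambda\gamma(v)$ modulo $p^i$. Given $\xi$ and $v$, there is at most one $\lambda$. By \eqref{eq:gauss} and \eqref{eq:cap}, a given $\xi$ arises on a set of $v$ of $\vartheta$-measure at most $\Lambda_0p^{-m(i-g)}$. Parseval's identity gives
\[
\sum_{\xi\bmod p^i}\Big|\int_Be_{p^{c+i}}(x'\cdot\xi)\,d\sigma\Big|^2
=p^{ni}\sum_{\substack{B'\in\cD_{c+i}\\B'\subset B}}\sigma(B')^2
\le\Lambda_0^2\,p^{mi+f(c)-f(c+i)}\sigma(B)^2,
\]
where we used $n=2m$. Consequently,
\[
\int\cR_{c,h}(B,v)\,d\vartheta(v)\le(N+1)p^{g+mg}\Lambda_0^3\,p^{f(c)-\min_{[c,c+h]}f}.
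\]
Apply Markov's inequality with $\Lambda=\Lambda_0^{10}$, and sum over the at most $N^2$ tests.
\end{proof}

\subsection{Completion of the proof}

Let $\sigma$ be one of the measures in Lemma \ref{lem:regular}. Choose $c$ to minimize $f$ on $[\lceil\epsilon N/4m\rceil,N]$. The Lipschitz bound gives $f(c)\le\epsilon N/4+\zeta N+m$, while $f(j)\ge\epsilon N/2-\zeta N$ for $j\ge N/2$. For small $\theta$ and large $N$, it follows that $c<N/2$. Also
\[
f(c)\ge\frac{\epsilon^2N}{4m}-\zeta N,\qquad\min_{[0,c]}f\ge-\zeta N.
\]
Take $\cT$ from Proposition \ref{prop:rec} with $c_0=c$, and put $\cT_\sigma=\cT\cup\{(c,c)\}$. Every test has radius at most $N/2$. Lemma \ref{lem:split} and (M2) therefore give
\begin{equation}\label{eq:gain}
M(0,N;\cT_\sigma)\le p^{ng}\Lambda p^{f(c)+\zeta N}M(c,N;\cT)\le p^{-f(c)+O_n(\theta N)}\le p^{-\epsilon^2N/5m},
\end{equation}
provided $\theta$ is small enough.

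Let $\sigma_*$ be the sum of the measures $\sigma$. Give it the mask that equals the mask of $\cT_\sigma$ on the support of each $\sigma$, and vanishes elsewhere. This mask has resolution $\lfloor N/2\rfloor-g$. By the Cauchy--Schwarz inequality, $W_{0,N}$ for $\sigma_*$ is at most $p^{o(N)}$ times the sum of the functions $W_{0,N}$ for the pieces. Let $\nu^0$ be the masked distance measure of $\sigma_*$. Lemma \ref{lem:identity} and \eqref{eq:gain} yield
\[
\|\nu^0_N-\nu^0_{N-1}\|_1^2\le H(0,N)\le M(0,N)\le p^{-\epsilon^2N/5m+o(N)}.
\]
The measure $\nu-\nu^0$ is nonnegative. By Lemmas \ref{lem:regular}, \ref{lem:tubes} and \ref{lem:fail}, applied at both endpoints of a pair, its mass is at most $p^{o(N)}\Lambda_0^{-\epsilon/m}I$. Hence
\[
\|\nu_N-\nu_{N-1}\|_1\le p^{o(N)}\big(p^{-\epsilon^2N/10m}+p^{-\epsilon\zeta N/m}I\big).
\]
This proves Theorem \ref{thm:lift}.\qed

\section{Proof of Theorems \ref{thm:sparse}, \ref{thm:mixed}, \ref{thm:even}, \ref{thm:transfer} and \ref{thm:both}}

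Densities are at most one. By enlarging $C$, we may therefore assume that $p$ is large in terms of $F$. For $E\subset(\bZ/p^r\bZ)^n$, let $\mu$ be normalized Haar measure on its preimage in $\bZ_p^n$. In this section $\nu$ is the law of $F(x-y)$ over all pairs. The function $\nu_r$ vanishes outside the preimage of the distance set.

\begin{proposition}\label{prop:first}
Let $F$ be a nonsingular form and let $\lceil n/2\rceil<s\le n$. If $N_0$ is large in terms of $F$ and $s$, then every $(\delta,s,N_0)$-spread set satisfies
\[
\|\nu_r-\nu_1\|_{L^1(U)}\ll_Fp^{1-n}/\delta.
\]
\end{proposition}

\begin{proof}
If $r\le N_0$, this is Lemma \ref{lem:dense}(ii). Let $r>N_0$. The same lemma bounds $\nu_{N_0}-\nu_1$, so it remains to estimate $\nu_r-\nu_{N_0}$.

The map $\nabla F$ is finite, so $\det\nabla^2F$ is a nonzero form of degree $d=n(k-2)$. Put $g=nd$. If $k=2$, the determinant is a unit. If $k>2$, it takes a unit value at some $z_0$, because $p$ is large. On each line parallel to $z_0$ it is then a polynomial of degree $d$ with unit leading coefficient. Its order can exceed $g$ only within distance $p^{-n}$ of a root. So $\{z:\ord\det\nabla^2F(z)>g\}$ has Haar measure at most $dp^{-n}$. This set is a union of balls of level $g+1$. Taking $N_0>g$, condition (a) shows that the pairs with $x-y$ in this set have mass at most $dp^{-n}/\delta$.

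Fix $s'$ with $\lceil n/2\rceil<s'<s$. Condition (b) extends to all levels for $\mu$, so $I_{s'}(\mu)\ll_{s,s'}\delta^{-1}$. Apply Theorem \ref{thm:lift} to the remaining pairs. We obtain
\[
\|\nu_r-\nu_{N_0}\|_{L^1(U)}\le2dp^{-n}/\delta+I_{s'}(\mu)\sum_{N>N_0}p^{-\eta N}.
\]
For large $N_0$, the last term is at most $p^{1-n}/\delta$ for all $p\ge3$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:sparse} and \ref{thm:mixed}]
For Theorem \ref{thm:sparse}, combine Lemma \ref{lem:dense}(i) with Proposition \ref{prop:first}. For Theorem \ref{thm:mixed}, use both parts of Lemma \ref{lem:dense} with $N=r$ and the measures attached to $E_1$ and $E_2$. In either case $\|\nu_r-1\|_{L^1(U)}\le1/4$ when $C$ is large. So the distance set has density at least $1-1/p-1/4\ge1/2$.
\end{proof}

We now prove Theorem \ref{thm:both}, which contains Theorems \ref{thm:even} and \ref{thm:transfer}. Let $F$ be quadratic, let $n=2m$, and let $E$ be spread with $\delta\ge CKp^{-m}$. Here $K=1$ in the case of Theorem \ref{thm:even}. Let $D$ be the set of $t\in\bF_p^\times$ such that at least half of the lifts of $t$ lie in $\Delta_{n,r}(E)$. Then
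\begin{equation}\label{eq:D}
|\Delta_{n,r}(E)|\ge\tfrac12|D|p^{r-1}.
\end{equation}
Regard $\mu$ as a measure on $\bF_p^n$. It satisfies $\mu(x)\le(CKp^m)^{-1}$. Let $\pi_0$ be the probability that $F(x-y)=0$ in $\bF_p$, and $\pi_1$ the probability that $F(x-y)\notin D\cup\{0\}$. Above each unit outside $D$, the function $\nu_r$ vanishes on at least half of the lifts. Lemma \ref{lem:dense}(i) and Proposition \ref{prop:first} therefore give
\begin{equation}\label{eq:pi}
\pi_0\ll_F\frac1p+\frac1{CK},\qquad\pi_1\le2\|\nu_r-\nu_1\|_{L^1(U)}\ll_F\frac{p^{1-m}}{CK}.
\end{equation}
For sets with $\delta_E\ge\delta$, Lemma \ref{lem:dense}(ii) can replace the proposition. So Theorems \ref{thm:even} and \ref{thm:transfer} do not depend on Theorem \ref{thm:lift}.

\begin{proof}[Proof of Theorem \ref{thm:transfer} for spread sets]
Here $m\ge2$. Put $S=2Kp^m$. Choose $X\subset\bF_p^n$ by including each $x$ independently with probability $S\mu(x)\le2/C$. Independently, choose a uniformly random totally isotropic subspace $\Omega$ of dimension $m-1$. The form induced on the plane $\Omega^\perp/\Omega$ is equivalent to $Q$.

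By Witt's theorem, the nonzero vectors with a given value of $F$ form one orbit of the orthogonal group. Each orbit has $\gg p^{2m-1}$ elements. Of these, $O(p^m)$ lie in $\Omega^\perp$ and at most $p^{m-1}$ lie in $\Omega$. So, for $z\ne0$,
\[
\Pr(z\in\Omega^\perp)\ll p^{1-m},\qquad\Pr(z\in\Omega)\ll p^{-m}\,\mathbf 1_{F(z)=0}.
\]
Call two distinct points of $X$ \emph{bad} if $x-y\in\Omega$, or if $x-y\in\Omega^\perp$ and $F(x-y)\notin D\cup\{0\}$. By \eqref{eq:pi}, the expected number of bad pairs is
\[
\ll S^2\big(p^{-m}\pi_0+p^{1-m}\pi_1\big)\ll_FS\Big(\frac Kp+\frac1C+\frac{p^{2-m}}C\Big).
\]
This is at most $S/2$ when $C$ is large, since $K\le\sqrt p$ and $p\ge C$.

Delete one point from each bad pair. For some $X$ and $\Omega$, at least $Kp^m$ points survive. One of the $p^{m-1}$ cosets of $\Omega^\perp$ contains at least $Kp$ of them. After a translation they map injectively to $\Omega^\perp/\Omega$, and all their nonzero distances lie in $D$. Thus $|D|\ge J$, and \eqref{eq:D} finishes the proof.
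\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even} for spread sets]
Let $n=2$. By \eqref{eq:pi}, we have $F(x-y)\in D$ with probability at least $1/2$. Lemma \ref{lem:plane} gives $|D|\gg p/(\log p)^2$, and \eqref{eq:D} applies.

Let $n\ge4$. In a set of at least $3p$ points of $\bF_p^2$, at most two thirds of the pairs have distance zero. Apply Lemma \ref{lem:plane} to the uniform measure on such a set. It shows that the hypothesis of Theorem \ref{thm:transfer} holds with $K=3$ and $J\gg p/(\log p)^2$.
\end{proof}

\section{Sharpness examples}

\begin{example}\label{ex:box}
Fix $p$, $N_0$ and $0<s<n$. Put $l=\lceil sr/n\rceil$ and $E=\{1,\dots,p^l\}^n$. A class modulo $p^j$ contains at most a fraction $p^{-n\min\{j,l\}}$ of $E$. So $E$ is $(1,s,N_0)$-spread for large $r$, and $|E|\le p^{rs+n}$.

If $F$ is quadratic, then $|\Delta_{n,r}(E)|\ll_Fp^{2l}$. For $s<n/2$ this is $o(p^r)$ as $r\to\infty$. Hence $n/2$ cannot be lowered in Theorem \ref{thm:both}, or in the quadratic even-dimensional case of Theorem \ref{thm:sparse}. This is the analogue of Falconer's lattice example.
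\end{example}

\begin{example}\label{ex:log}
Let $n=2m$, let $F$ be quadratic, and let $\Omega$ be as above. Suppose that $X\subset\Omega^\perp/\Omega$ determines $J$ nonzero distances. Pull $X$ back to $\Omega^\perp$, and then to $(\bZ/p^r\bZ)^n$. The resulting set has density $|X|p^{-m-1}$ and at most $(J+1)p^{r-1}$ distances. This is the converse of Theorem \ref{thm:transfer}.

Now take $F=x_1^2+x_2^2+\sum_{i=2}^m(x_{2i-1}^2-x_{2i}^2)$ and $X=\{1,\dots,\lceil\sqrt{Cp}\,\rceil\}^2$. By Landau's theorem on sums of two squares, we obtain sets of density at least $Cp^{-n/2}$ with $O_C(p^r/\sqrt{\log p})$ distances. So the logarithm in Theorem \ref{thm:even} cannot be removed entirely. For $r=1$, lattice examples of this kind appear in \cite{BHIPR}.
\end{example}

\begin{example}\label{ex:lift}
Put $l=\lceil n/2\rceil-1$ and $F=\sum_i(-1)^ix_i^k$. Fix a large prime $p$ and $0<\tau<1$. Define $\mu$ by the following independent choices. For $i\le l$, let $x_{2i-1}=x_{2i}$ be Haar distributed. Let $x_{2l+1}$ be uniform on $\{1,\dots,p^{\lceil\tau N\rceil}\}+p^N\bZ_p$. If $n$ is even, let $x_n$ be uniform on $\{0,1\}$.

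Balls of level $j$ have mass at most $p^{-(l+\tau)j}$. So for $s<l+\tau$, the energy $I_s(\mu)$ is bounded independently of $N$. With $g=0$, the measure $\nu$ of Theorem \ref{thm:lift} has mass at least $1/4$. The function $\nu_N$ is supported on a set of measure $O(p^{\lceil\tau N\rceil-N})$.

If the theorem held for this $s$, then $\|\nu_N-\nu_{N'}\|_1\le1/8$ for some fixed $N'$ and all large $N$. This is impossible, because $\nu_{N'}\le p^{N'}$. Letting $\tau\to1$ shows that Theorem \ref{thm:lift} fails for every $s<\lceil n/2\rceil$.
\end{example}

\begin{thebibliography}{99}
\bibitem{BHIPR} M. Bennett, D. Hart, A. Iosevich, J. Pakianathan and M. Rudnev, \emph{Group actions and geometric combinatorics in $\bF_q^d$}, Forum Math. 29 (2017).
\bibitem{BIY} W. Burstein, A. Iosevich and A. Yavicoli, \emph{Falconer's conjecture through descent and chaining}, arXiv:2611.14867.
\bibitem{CEHIK} J. Chapman, M. B. Erdo\u{g}an, D. Hart, A. Iosevich and D. Koh, \emph{Pinned distance sets, $k$-simplices, Wolff's exponent in finite fields and sum-product estimates}, Math. Z. 271 (2012).
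\bibitem{CIP} D. Covert, A. Iosevich and J. Pakianathan, \emph{Geometric configurations in the ring of integers modulo $p^\ell$}, Indiana Univ. Math. J. 61 (2012).
\bibitem{D} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES 43 (1974).
\bibitem{DIOWZ} X. Du, A. Iosevich, Y. Ou, H. Wang and R. Zhang, \emph{An improved result for Falconer's distance set problem in even dimensions}, Math. Ann. 380 (2021).
\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. 219 (2020).
\bibitem{GSW} L. Guth, N. Solomon and H. Wang, \emph{Incidence estimates for well spaced tubes}, Geom. Funct. Anal. 29 (2019).
\bibitem{HIKR} D. Hart, A. Iosevich, D. Koh and M. Rudnev, \emph{Averages over hyperplanes, sum-product theory in vector spaces over finite fields and the Erd\H{o}s--Falconer distance conjecture}, Trans. Amer. Math. Soc. 363 (2011).
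\bibitem{ILLLR} K. Inami, J. Li, Y. Liang, B. Liu and F. Romero Acosta, \emph{On the proof of Falconer distance conjecture}, arXiv:2611.13789.
\bibitem{IR} A. Iosevich and M. Rudnev, \emph{Erd\H{o}s distance problem in vector spaces over finite fields}, Trans. Amer. Math. Soc. 359 (2007).
\bibitem{KS} T. Keleti and P. Shmerkin, \emph{New bounds on the dimensions of planar distance sets}, Geom. Funct. Anal. 29 (2019).
\bibitem{L} B. Lichtin, \emph{Distance and sum-product problems over finite $p$-adic rings}, Proc. London Math. Soc. 118 (2019).
\bibitem{MPPRS} B. Murphy, G. Petridis, T. Pham, M. Rudnev and S. Stevens, \emph{On the pinned distances problem in positive characteristic}, J. London Math. Soc. 105 (2022).
\bibitem{OAI} OpenAI, \emph{The Falconer distance conjecture in all dimensions}, preprint, 2026, \texttt{github.com/openai/math}.
\bibitem{O} T. Orponen, \emph{On the dimension and smoothness of radial projections}, Anal. PDE 12 (2019).
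\bibitem{PSTX} T. Pham, C.-Y. Shen, D. T. Tran and B. Xue, \emph{Quadratic distances in even dimensions over prime fields}, arXiv:2610.01795. Our references are to the version with this title. Another version is titled \emph{Distance conjectures via incidence theorems}.
\bibitem{PSX} T. Pham, C.-Y. Shen and B. Xue, \emph{On Erd\H{o}s--Falconer distance problem in even dimensions}, arXiv:2607.17324.
\bibitem{PX} T. Pham and B. Xue, \emph{On the distance problem over finite $p$-adic rings}, arXiv:2405.07325.
\bibitem{norms} \emph{Regularity of distance measures for positively curved norms above the Falconer threshold}, arXiv:2612.48827.
\end{thebibliography}

\end{document}
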